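\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def \RR{\mathbb R}
\def \EE{\mathbb E}
\def \PP{\mathbb P}
\def \sclr#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the exit time from an orthant]{On the exit time from an orthant:\\ a short proof of Garbit's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garbit proved that the exponential rate of the probability that a random walk stays in an orthant converges to the infimum of the Laplace transform on that orthant, as certain coordinates of the starting point go to infinity. We give a short and self-contained proof of this theorem. It rests on a one-step inequality for a Gaussian function of the distance to a cone, and uses neither Cram\'er's transformation nor any limit theorem for random walks.
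\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
This note gives a new proof of the main theorem of Garbit~\cite{Gar18}, which describes the exponential decay of the probability that a random walk remains in the orthant
$$Q=\{x\in\RR^d : x_i\geq 0,\ i=1,\ldots,d\}.$$
Here $x_i=\sclr{x}{e_i}$, and $(e_1,\ldots,e_d)$ is the standard basis. We write $\PP^x_\mu$ for the law of the random walk $(S_n)_{n\geq 0}$ with starting point $x$ and step distribution $\mu$, and $\tau_D=\inf\{n\geq 1: S_n\notin D\}$ for its exit time from a set $D$. The problem is to compare
$$\rho_x=\liminf_{n\to\infty}\PP^x_\mu(\tau_Q>n)^{1/n}$$
with the infimum on $Q$ of the Laplace transform
$$L_\mu(z)=\int e^{\sclr{z}{y}}\mu(dy).$$

Put $u^-=\{y:\sclr{u}{y}\leq 0\}$. The walk is \emph{well oriented} if $\mu(u^-)<1$ for every $u\in Q\setminus\{0\}$, and \emph{badly oriented} otherwise. For well oriented, truly $d$-dimensional walks with all exponential moments, Garbit and Raschel~\cite{GaRa16} showed that $\rho_x=\min_Q L_\mu$ whenever $x$ is far enough from the boundary. Their result holds in general convex cones, and shows that the half-space bounds of Johnson, Mishna and Yeats~\cite{JMY18} are sharp for such walks. Exact asymptotics are known under stronger hypotheses; see Denisov and Wachtel~\cite{DeWa15} and Duraj~\cite{Dur14}. For badly oriented walks, the equality can fail at every starting point.

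\begin{example}
\label{ex:segment}
Let $d=2$, and give probability $1/2$ to each of the steps $\pm(1,-1)$. Then $L_\mu(z)=\cosh(z_1-z_2)$ has infimum $1$ on $Q$. To survive, the walk must stay on a segment. If $x\in Q$ has integer coordinates, the classical formula for the simple random walk on an interval gives
$$\rho_x=\cos\left(\frac{\pi}{x_1+x_2+2}\right),$$
so that the value $1$ is only reached in the limit.
\end{example}

\subsection{Reduction}
The coordinates that are sent to infinity are selected by the following construction, taken from~\cite{Gar18}.

\begin{definition}
Given $r\geq 0$ and $u_1,\ldots,u_r\in Q$, put $V_0=\RR^d$ and $V_k=u_1^\perp\cap\cdots\cap u_k^\perp$. The tuple $(u_1,\ldots,u_r)$ is \emph{admissible} if its vectors are linearly independent and
$$\mu(u_k^-\cap V_{k-1})=\mu(V_{k-1}),\qquad k=1,\ldots,r.$$
It is \emph{maximal} if, in addition, no tuple $(u_1,\ldots,u_r,u)$ with $u\in Q$ is admissible. In that case $V=V_r$ is called the \emph{reduced support} of $\mu$.
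\end{definition}

Maximal tuples exist, since the empty tuple is admissible and $r\leq d$. Well oriented walks correspond to $r=0$ and $V=\RR^d$. We fix one maximal tuple throughout. It is shown in~\cite{Gar18} that $V$ does not depend on this choice, but we have no need of that fact.

\subsection{Main result}
Let
$$I=\{i : e_i\in V\},\qquad I^\perp=\{i : e_i\in V^\perp\},\qquad d(x)=\min_{i\notin I\cup I^\perp}x_i,$$
where the minimum of the empty set is $\infty$, and let $Q_\delta=Q+\delta(1,\ldots,1)$.

\begin{theorem}[Garbit~\cite{Gar18}]
\label{thm:main}
Let $\mu$ be a probability distribution on $\RR^d$ such that $L_\mu$ is finite everywhere and $\inf_Q L_\mu>0$. Then, for some $\delta\geq 0$,
$$\lim_{\substack{d(x)\to\infty\\ x\in Q_\delta}}\rho_x=\inf_Q L_\mu.$$
\end{theorem}

Explicitly, for each $\epsilon>0$ there is $T<\infty$ such that $\vert\rho_x-\inf_Q L_\mu\vert\leq\epsilon$ for all $x\in Q_\delta$ with $d(x)\geq T$. The number $\delta$ does not depend on $\epsilon$. In particular, if $I\cup I^\perp$ contains every index, then $\rho_x=\inf_Q L_\mu$ on all of $Q_\delta$. In Example~\ref{ex:segment}, on the other hand, $V=(1,1)^\perp$ and $d(x)=\min\{x_1,x_2\}$.

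The only earlier proof we know is that of~\cite{Gar18}. There, the steps are conditioned to lie in $V$, and Cram\'er's transformation is applied at a minimum point of the new Laplace transform. The transformed walk is first pushed away from the boundary, by means of the central limit theorem, a separation argument and a study of the minimal points of polyhedra. Its centered part is then confined to a ball, by means of the functional central limit theorem and the regularity of boundary points for Brownian motion.

From that proof we keep the conditioning on $V$ (Lemma~\ref{lem:reduction} condenses the corresponding arguments) and the plan of pushing the walk before confining it, which already appears in~\cite{GaRa16}. Everything else is replaced by one elementary estimate, Proposition~\ref{prop:confine}, which serves both to push and to confine. We assume no result of~\cite{Gar18} or~\cite{GaRa16}; the well oriented case is proved along with the others.

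The proof of Proposition~\ref{prop:confine} combines three classical ideas. Expanding the squared distance to a convex set around the nearest point comes from Blackwell's approachability theorem~\cite{Bla56}. Bounding a survival rate from below with a positive test function is the principle behind the Collatz--Wielandt inequality. Approximating a Laplace transform from below and using nested compact level sets is the usual truncation step in Cram\'er's theorem; see the proof of~\cite[Theorem~2.2.3]{DeZe98}. We also mention that Cerf and Petit~\cite{CePe11} proved Cram\'er's theorem itself without a change of measure, by a different method based on convex duality.

In Section~\ref{sec:proof} we derive Theorem~\ref{thm:main} from two propositions on well oriented walks. These are proved in Section~\ref{sec:well}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first state the two propositions, then check that they apply to the walk whose steps are conditioned to lie in $V$, and finally return to the original walk.

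\subsection{Two estimates for well oriented random walks}
Let $V$ be any finite-dimensional Euclidean space, and let $C\subset V$ be a closed convex cone. Its interior may be empty, and $C=\{0\}$ is allowed. The dual cone is
$$C^*=\{z\in V:\sclr{z}{c}\geq 0\ \text{ for all }c\in C\}.$$
Let $\nu$ be a probability distribution on $V$ such that
\begin{equation}
\tag{H}\label{H}
\nu(z^-)<1\quad\text{for all }z\in C^*\setminus\{0\}.
\end{equation}
No moment of $\nu$ is required, so $L_\nu$ may take the value $+\infty$. The first proposition bounds the cost of staying near $C$.

\begin{proposition}
\label{prop:confine}
Under~\eqref{H}, the number $\lambda=\inf_{C^*}L_\nu$ is positive. For every $a\in(0,\lambda)$, there is $R\geq 0$ such that, for all $n\geq 0$,
$$\PP^0_\nu\left(\max_{k\leq n}\dist(S_k,C)\leq R\right)\geq a^n.$$
\end{proposition}

The second one is the first applied to a slightly shifted walk.

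\begin{proposition}
\label{prop:push}
Under~\eqref{H}, for every $v\in V$ there are $\theta>0$ and $\delta\geq 0$ such that, for all $m\geq 0$,
$$\PP^0_\nu\left(\max_{k\leq m}\dist(S_k-k\theta v,C)\leq \delta\right)>0.$$
\end{proposition}

\subsection{Properties of the reduced support}
Let now $\mu$ be as in Theorem~\ref{thm:main}, and let $V$ be its reduced support. We take for $C$ the convex cone generated by the vectors $e_i$, $i\in I$, with $C=\{0\}$ if $I$ is empty. Thus
$$C\subset Q\cap V\qquad\text{and}\qquad C^*=\{z\in V: z_i\geq 0\ \text{ for all }i\in I\}.$$

\begin{lemma}
\label{lem:reduction}
We have $\mu(V)>0$. The conditional distribution $\nu=\mu(\,\cdot\mid V)$ satisfies~\eqref{H}, and
\begin{equation}
\label{eq:reduction}
\mu(V)\inf_{C^*}L_\nu\geq\inf_Q L_\mu.
\end{equation}
\end{lemma}

\begin{proof}
Put $L_k(z)=\int_{V_k}e^{\sclr{z}{y}}\mu(dy)$, so that $L_0=L_\mu$. By admissibility, $\sclr{u_k}{y}\leq 0$ for $\mu$-almost every $y\in V_{k-1}$. For $z\in Q$, dominated convergence therefore gives
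$$L_k(z)=\lim_{t\to\infty}L_{k-1}(z+tu_k)\geq\inf_Q L_{k-1}.$$
By induction, $L_r\geq\inf_Q L_\mu$ on $Q$. In particular, $\mu(V)=L_r(0)>0$.

The vector $w=u_1+\cdots+u_r$ lies in $Q\cap V^\perp$. If $i\notin I$, then $e_i$ is not orthogonal to all the $u_k$, and so $w_i>0$. Hence, given $z\in C^*$, we can choose $t\geq 0$ so large that $u=z+tw$ belongs to $Q$. Since $\sclr{u}{y}=\sclr{z}{y}$ for $y\in V$, we have
$$\mu(V)L_\nu(z)=L_r(u)\geq\inf_Q L_\mu,$$
which proves~\eqref{eq:reduction}. If moreover $z\neq 0$, then $u\notin V^\perp$, so $u_1,\ldots,u_r,u$ are linearly independent. Maximality then forces $\mu(u^-\cap V)<\mu(V)$, that is, $\nu(z^-)<1$.
\end{proof}

\subsection{Comparison with the conditioned random walk}
\label{subsec:comparison}
For $z\in Q$ and $n\geq 1$, Markov's inequality gives
$$\PP^x_\mu(\tau_Q>n)\leq\PP^x_\mu(\sclr{z}{S_n}\geq 0)\leq e^{\sclr{z}{x}}L_\mu(z)^n.$$
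Thus $\rho_x\leq\inf_Q L_\mu$ for every $x$. For the lower bound, we keep only the paths whose first $n$ steps lie in $V$:
\begin{equation}
\label{eq:conditioning}
\PP^x_\mu(\tau_Q>n)\geq\mu(V)^n\,\PP^0_\nu(x+S_k\in Q\ \text{ for all }k\leq n).
\end{equation}

By Lemma~\ref{lem:reduction}, both propositions apply to $\nu$ and $C$. First let $\theta$ and $\delta$ be given by Proposition~\ref{prop:push} for $v=\sum_{i\in I}e_i$. Then fix $a\in(0,\lambda)$, let $R$ be given by Proposition~\ref{prop:confine}, and choose an integer $m\geq R/\theta$. For $n\geq m$, the events
$$A=\left\{\max_{k\leq m}\dist(S_k-k\theta v,C)\leq\delta\right\},\qquad
B_n=\left\{\max_{m\leq k\leq n}\dist(S_k-S_m,C)\leq R\right\}$$
are independent under $\PP^0_\nu$, with $\PP^0_\nu(A)>0$ and $\PP^0_\nu(B_n)\geq a^{n-m}$.

Since $C\subset Q$, every $y\in V$ satisfies $y_i\geq-\dist(y,C)$ for all $i$. On $A\cap B_n$, we thus have $\sclr{S_k}{e_i}\geq-\delta$ for $k\leq m$, and $\sclr{S_k}{e_i}\geq m\theta v_i-\delta-R$ for $m\leq k\leq n$. As $m\theta\geq R$ and $S_k\in V$, it follows that, for all $k\leq n$,
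$$
\sclr{S_k}{e_i}\geq
\begin{cases}
-\delta &\text{if } i\in I,\\
0 &\text{if } i\in I^\perp,\\
-\delta-R &\text{otherwise.}
\end{cases}
$$
Suppose that $x\in Q_\delta$ and $d(x)\geq\delta+R$. Then $x+S_k\in Q$ for all $k\leq n$ on $A\cap B_n$, and~\eqref{eq:conditioning} yields
$$\PP^x_\mu(\tau_Q>n)\geq\mu(V)^n\,\PP^0_\nu(A)\,a^{n-m},\qquad\text{whence}\qquad\rho_x\geq\mu(V)\,a.$$
As $a\uparrow\lambda$, this bound tends to $\mu(V)\lambda$, which is at least $\inf_Q L_\mu$ by~\eqref{eq:reduction}. Since $\delta$ was chosen before $a$, Theorem~\ref{thm:main} follows.\qed

\section{The well oriented case}
\label{sec:well}

In this section, $V$ is again any finite-dimensional Euclidean space, $C\subset V$ is any closed convex cone, and $\nu$ satisfies~\eqref{H}.

\subsection{A damped Laplace transform}
For $\eta>0$ and $z\in V$, set
$$M_\eta(z)=\int_V e^{\sclr{z}{y}-\eta\Vert y\Vert^2/2}\,\nu(dy).$$
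The integrand is positive and at most $e^{\Vert z\Vert^2/(2\eta)}$, so $M_\eta$ is positive, finite and continuous. Note also that $M_\eta(0)\leq 1$. For $t>0$, let
$$Z(\eta,t)=\{z\in C^*: M_\eta(z)\leq t\}.$$

\begin{lemma}
\label{lem:damped}
The sets $Z(\eta,t)$ are compact, and $\lambda=\inf_{C^*}L_\nu$ is positive. For every $a\in(0,\lambda)$, there is $\eta>0$ such that $M_\eta>a$ on $C^*$.
\end{lemma}

\begin{proof}
The set $Z(\eta,t)$ is closed. If it were unbounded, it would contain a sequence $(z_j)$ such that $\Vert z_j\Vert\to\infty$ and $z_j/\Vert z_j\Vert$ converges to a unit vector $z\in C^*$. Then $\sclr{z_j}{y}\to+\infty$ for every $y\notin z^-$. By~\eqref{H}, these points $y$ form a set of positive measure, and Fatou's lemma gives $M_\eta(z_j)\to\infty$, a contradiction.

In particular, $M_1$ attains its infimum over $C^*$ on the non-empty compact set $Z(1,1)$. Hence $\lambda\geq\min_{C^*}M_1>0$.

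Finally, $M_\eta$ increases to $L_\nu$ as $\eta\downarrow 0$, by monotone convergence. The compact sets $Z(\eta,a)$ therefore decrease to $\{z\in C^*:L_\nu(z)\leq a\}$, which is empty. So one of them is empty.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:confine}}
Fix $a\in(0,\lambda)$, take $\eta$ as in Lemma~\ref{lem:damped}, and consider the function
$$f(x)=e^{-\eta\dist(x,C)^2/2},\qquad x\in V.$$

Given $x\in V$, let $p$ be the point of $C$ nearest to $x$, and put $z(x)=\eta(p-x)$. For $c\in C$ and $t\geq 0$, we have $p+tc\in C$, so $\Vert p+tc-x\Vert^2\geq\Vert p-x\Vert^2$. Differentiating at $t=0$ shows that $z(x)\in C^*$. Furthermore, for all $y\in V$,
$$\dist(x+y,C)^2\leq\Vert x+y-p\Vert^2=\dist(x,C)^2-2\sclr{p-x}{y}+\Vert y\Vert^2.$$
Multiplying by $-\eta/2$, taking exponentials and integrating against $\nu(dy)$, we obtain
\begin{equation}
\label{eq:one_step}
\EE^x_\nu\bigl(f(S_1)\bigr)\geq M_\eta(z(x))\,f(x).
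\end{equation}

The factor $M_\eta(z(x))$ exceeds $a$, and we use the surplus to pay for killing the walk far from $C$. The set $Z=Z(\eta,a+1)$ is compact and contains $0$, so the number
$$\kappa=\min_{z\in Z}\,\bigl(M_\eta(z)-a\bigr)\,e^{-\Vert z\Vert^2/(2\eta)}$$
satisfies $0<\kappa\leq M_\eta(0)-a<1$. Define $R>0$ by $e^{-\eta R^2/2}=\kappa$, and let
$$D=\{x\in V: f(x)\geq\kappa\}=\{x\in V:\dist(x,C)\leq R\}.$$
Then
\begin{equation}
\label{eq:surplus}
\bigl(M_\eta(z(x))-a\bigr)f(x)\geq\kappa\qquad\text{for all }x\in D.
\end{equation}
Indeed, if $z(x)\in Z$, this follows from the definition of $\kappa$, because $f(x)=e^{-\Vert z(x)\Vert^2/(2\eta)}$. If $z(x)\notin Z$, the first factor exceeds $1$ and the second is at least $\kappa$.

Since $f<\kappa$ outside $D$, inequalities~\eqref{eq:one_step} and~\eqref{eq:surplus} give, for all $x\in D$,
$$\EE^x_\nu\bigl(f(S_1)\mathbf 1_{\{S_1\in D\}}\bigr)\geq M_\eta(z(x))f(x)-\kappa\geq a f(x).$$
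We iterate this with the Markov property, starting from $0\in D$. As $f\leq 1$ and $f(0)=1$, we get
$$\PP^0_\nu(\tau_D>n)\geq\EE^0_\nu\bigl(f(S_n)\mathbf 1_{\{\tau_D>n\}}\bigr)\geq a^n,$$
which is the required estimate.\qed

\subsection{Proof of Proposition~\ref{prop:push}}
Let $\xi$ have distribution $\nu$. We claim that the distribution of $\xi-\theta v$ satisfies~\eqref{H} for some $\theta>0$. Otherwise, taking $\theta=1/j$, we would find unit vectors $z_j\in C^*$ such that, almost surely, $\sclr{z_j}{\xi}\leq\Vert v\Vert/j$ for all $j\geq 1$. A limit point $z$ of $(z_j)$ would then be a unit vector of $C^*$ with $\sclr{z}{\xi}\leq 0$ almost surely, contrary to~\eqref{H}.

For such a $\theta$, apply Proposition~\ref{prop:confine} to the random walk $(S_k-k\theta v)_{k\geq 0}$, with any permitted value of $a$, and let $\delta$ be the resulting radius.\qed

\begin{remark}
The same argument gives the formula of~\cite{GaRa16} for general cones, with no moment assumption. Let $C\subset\RR^d$ be a closed convex cone with non-empty interior, and let $\nu$ satisfy~\eqref{H}. Choose $v$ such that the closed ball $\overline B(v,1)$ lies in $C$, and define $\theta,\delta,a,R,m,A$ and $B_n$ as in Section~\ref{subsec:comparison}. On $A\cap B_n$, the point $x+S_k$ belongs to $\overline B(x,\delta)+C$ for $k\leq m$, and to $\overline B(x,\delta)+\overline B(m\theta v,R)+C$ for $m\leq k\leq n$. Both sets lie in $C$ as soon as $\overline B(x,\delta)\subset C$. Together with Markov's inequality for $z\in C^*$, this shows that, for all such $x$,
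$$\lim_{n\to\infty}\PP^x_\nu(\tau_C>n)^{1/n}=\inf_{C^*}L_\nu.$$
\end{remark}

\end{document}
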